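\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ext}{\operatorname{Ext}}
\begin{document}

\title{From symmetries to interactions with any number of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once derivatives are allowed, a fixed combination of fields has infinitely many interactions. I count them, with their permutation symmetries, by a closed formula valid for any $n\geq4$ fields of any helicity and any compact internal symmetry group. For spins up to one, the count is exactly a quasi-polynomial in the number of derivatives, starting at zero. I then determine for which combinations of $n\geq5$ fields all interactions can be written, without redundancy, as finitely many terms times arbitrary polynomials in independent kinematic invariants. This is possible precisely when there are only scalars and spin-$1/2$ fermions, apart from four exceptional combinations and their conjugates.
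\end{abstract}

\section{Symmetries, derivatives and infinite lists of interactions}

The fields and symmetries of a model fix the interactions it may have. Fonseca's \texttt{Sym2Int} program \cite{Sym2Int} turns this into a table: for each combination of fields it gives the symmetries under permutations of repeated fields, and the number of couplings of each symmetry. Its original version did not fully handle derivatives and gauge bosons, and it excluded non-abelian discrete groups.

At any given mass dimension these difficulties have been overcome, with Hilbert series \cite{LM,HLMM,DECO}, with an extension of \texttt{Sym2Int} \cite{Enumerating}, and with spinor and Young tableau methods \cite{HM,Young,AutoEFT}. However, derivatives make the table infinite even for one combination of fields. The aim of this paper is to describe the whole of it.

The closest earlier work is that of Henning, Lu, Melia and Murayama \cite{HLMM}. They wrote the generating function of operators as a group integral. They evaluated it in individual four-dimensional cases, and for any number of distinguishable scalars in two and three dimensions. They also proved that the operators made of $n$ scalars form a Cohen--Macaulay ring, so that finitely many terms generate all of them freely. Four-field interactions with spin have been described to all orders, for example in \cite{Chowdhury,Chang}, and the growth of the total number of operators was found in \cite{MeliaPal}. To my knowledge, the general behavior of five or more fields with spin has not been determined. I will obtain three results.
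\begin{itemize}
\item The group integral is evaluated for every field combination and permutation. General theory implies that its coefficients eventually follow a quasi-polynomial (a polynomial with periodic coefficients). Theorem \ref{count} bounds where this starts, and for spins up to one there are no exceptions at all.
\item Theorem \ref{growth} gives the leading term for every permutation symmetry.
\item Theorem \ref{free}, the main result, says exactly which field combinations keep the Cohen--Macaulay property of scalars. A single field strength is enough to lose it.
\end{itemize}
The last result uses the theory of modules of covariants \cite{VdB,Brion,SVdB}; see \cite{EH} for recent work on unconstrained vectors. Here the momenta are on shell and the fields obey equations of motion, which changes the answer.

The fields may be in any Lorentz representation $(j,0)$ or $(0,j)$. This covers scalars, Weyl fermions, gauge field strengths and the Weyl tensor, but not Proca fields. Section \ref{sec:def} sets up the problem and section \ref{sec:count} does the counting. The remaining sections deal with the classification.

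\section{\label{sec:def}Defining the operators}

A \emph{type} is a list of $n\geq4$ fields, possibly with repetitions. Throughout, $m=n-1$. The following data are needed.
\begin{itemize}
\item The \textbf{spins}: $w_i=2j$ if field $i$ is a $(j,0)$, and $w_i=-2j$ if it is a $(0,j)$. The symbols $\phi,\psi,\bar\psi,F$ stand for $w=0,1,-1,2$.
\item The \textbf{permutation group} $\Gamma\subseteq S_n$ of the repeated fields, and the sign $\epsilon(\sigma)$ of the permutation which $\sigma\in\Gamma$ induces on the fermions.
\item The space $I$ of \textbf{invariant contractions} of the internal indices. The internal group is any compact group, connected or not.
\end{itemize}
I assume that $\sum_iw_i$ is even and $I\neq0$, since otherwise there are no interactions. If $\sigma$ has cycles $c$ of lengths $l_c$, its character on $I$ is the Haar average
\[
\chi_I(\sigma)=\int d\gamma\prod_c\operatorname{tr}_c\left(\gamma^{l_c}\right),
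\]
with the trace taken in the representation of the field permuted by $c$.

Operators are taken modulo integration by parts and equations of motion, and commutators of covariant derivatives are assigned to types with more fields. Their Lorentz structures are then polynomials in spinors \cite{HLMM,HM}. Put $p_i=\lambda_i\tilde\lambda_i$, $P=\sum_ip_i$ and
\[
A=\C[\lambda_1,\tilde\lambda_1,\dots,\lambda_n,\tilde\lambda_n]/(P).
\]
The complexified Lorentz group $G=SL(2)\times SL(2)$ acts on $A$. So does the torus $T=(\C^*)^n$, whose $i$-th factor gives charge $+1$ to $\lambda_i$ and $-1$ to $\tilde\lambda_i$. Let $N\subset A$ be the part with charges $(w_1,\dots,w_n)$. The Lorentz structures are
\[
M=N^G=\bigoplus_kM_k ,
\]
where $M_k$ has $k$ derivatives, that is, spinor degree $2k+\sum_i|w_i|$. The center of $G$ forces $k\equiv\sum_{w_i>0}w_i\pmod 2$, and I call such $k$ \emph{allowed}. For $w=0$, $M$ is the ring $R$ of kinematic invariants. In general it is a finitely generated $R$-module, by Hilbert's theorem.

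For an irreducible representation $\mu$ of $\Gamma$, of dimension $d_\mu$, define the \emph{tower}
\[
M^\mu=(M\otimes I\otimes\epsilon\otimes\mu)^\Gamma,\qquad n_\mu(k)=\dim M^\mu_k .
\]
The number $n_\mu(k)$ generalizes the entry \texttt{nContr} of \cite{Sym2Int}. By Schur--Weyl duality, the number of couplings is $\sum_\mu n_\mu(k)s_\mu$. Here $s_\mu$, the entry \texttt{nFlav}, is the dimension of the space of flavor tensors with symmetry $\mu$, which does not depend on $k$. With $Z_\sigma(t)=\sum_k\operatorname{tr}(\sigma|M_k)t^k$,
\begin{equation}
\sum_kn_\mu(k)t^k=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\chi_\mu(\sigma)\epsilon(\sigma)\chi_I(\sigma)Z_\sigma(t).\label{average}
\end{equation}

Three standard facts will be used repeatedly.
\begin{enumerate}
\item \emph{The components of $P$ form a regular sequence, and $A$ is a domain.} Indeed, the solutions of $P=0$ on which the $2\times n$ matrix $\lambda$ has rank $2,1,0$ have dimensions $4n-4$, $3n-1$, $2n$. So $A$ is a complete intersection, and the first stratum, which is smooth and irreducible, is dense.

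\item \emph{For $n\geq5$, no permutation other than the identity acts as a scalar on $R_2$.} This space is spanned by the $s_{ij}=2p_i\cdot p_j$, subject only to $\sum_js_{ij}=0$. It is the faithful representation $\{n-2,2\}$ of $S_n$, a group with trivial center.

\item \emph{Each field has a short free resolution.} Let $N_w$ be the charge $w$ part of $\C[\lambda,\tilde\lambda]$ for one field. Then $N_0=\C[p]/(p^2)$, while for $w\geq1$
\begin{equation}
0\to\left(\tfrac{w-2}2,0\right)\otimes\C[p]\to\left(\tfrac{w-1}2,\tfrac12\right)\otimes\C[p]\to\left(\tfrac w2,0\right)\otimes\C[p]\to N_w\to0\label{single}
\end{equation}
is exact, the first term being absent for $w=1$. The maps between free modules are linear in $p$; they are the field equations and their Noether identities. This is the complex of \cite[A2.6]{Eisenbud} for the $w$-th symmetric power of the cokernel of the matrix $p$. For $w<0$ the two spins are exchanged. We have $N=(\bigotimes_iN_{w_i})/(P)$.
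\end{enumerate}

\section{\label{sec:count}Counting parameters to all orders}

Let $\chi_a(x)=(x^{a+1}-x^{-a-1})/(x-x^{-1})$, and for $w\geq0$ set
\[
\nu_w(t,x,y)=\nu_{-w}(t,y,x)=\chi_w(x)-t\chi_{w-1}(x)\chi_1(y)+t^2\chi_{w-2}(x).
\]
In particular $\nu_0=1-t^2$. Given $\sigma\in\Gamma$ of order $L$, define finitely many integers $c_{dab}$ by
\begin{equation}
(1-x^2)(1-y^2)\prod_c\nu_{w_c}(t^{l_c},x^{l_c},y^{l_c})=\sum_{d,a,b}c_{dab}\,t^dx^ay^b.\label{numerator}
\end{equation}
Only even $a+b$ occur. Next, for $r\geq0$, put
\[
\frac1{\Delta(v)}=\frac{1-v}{\prod_c(1-v^{l_c})}=\sum_{j\geq0}\alpha_jv^j,\qquad f_r(t)=\sum_{j\geq0}\alpha_j\alpha_{j+r}\,t^{2j+r}.
\]
We will see that $(1-t^{2L})^{2m-1}t^{-r}f_r$ is a polynomial of degree at most $2L(2m-1)-2m$, so it is read off from finitely many terms. For the identity permutation, Euler's hypergeometric transformation gives
\[
f_r=\frac{t^r}{(1-t^2)^{2m-1}}\sum_{j=0}^{m-1}\binom{m-1+r}{j+r}\binom{m-1-r}{j}t^{2j},
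\]
where the upper entry of the last binomial may be negative.

\begin{theorem}\label{count}
For every type with $n\geq4$ fields,
\begin{equation}
Z_\sigma(t)=\sum_{d,a,b}c_{dab}\,t^d\,f_{|a+b|/2}(t)\,f_{|a-b|/2}(t).\label{closed}
\end{equation}
The coefficient of $t^k$, taken to be zero for $k<0$, equals a single quasi-polynomial of period dividing $2L$ for all $k>k_0$, where
\[
k_0=6-2n+\max\Big\{\sum_{w_i>0}(w_i-2),\ \sum_{w_i<0}(|w_i|-2)\Big\}.
\]
In particular, if no spin exceeds one, every $n_\mu(k)$ is a quasi-polynomial for all $k>6-2n$, and hence for all $k\geq0$.
\end{theorem}

\begin{proof}
Let $g\in G$ have eigenvalues $x^{\pm1}$ and $y^{\pm1}$ on the two spinors. On vectors it has eigenvalues $z_1^{\pm1},z_2^{\pm1}$, with $z_1=xy$ and $z_2=x/y$. By fact 3, the graded character of $N_w$ is $\nu_w/\det(1-tg)$. A cycle of length $l$ contributes this character at $(t^l,g^l)$. By fact 1, imposing $P=0$ multiplies the result by $\det(1-tg)$.

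Weyl's formula therefore gives $Z_\sigma$ as the constant term, in $z_1$ and $z_2$, of (\ref{numerator}) divided by
\[
\Delta(tz_1)\Delta(t/z_1)\,\Delta(tz_2)\Delta(t/z_2).
\]
The two variables separate. Since $1/[\Delta(tz)\Delta(t/z)]=\sum_{r\in\mathbb Z}f_{|r|}z^r$ and $x^ay^b=z_1^{(a+b)/2}z_2^{(a-b)/2}$, we get (\ref{closed}).

Now recall that the coefficients of a power series, extended by zero, follow a quasi-polynomial for all indices above $\delta$ exactly when the series is a rational function of degree at most $\delta$ with poles at roots of unity \cite[Ch.~4]{Stanley}. The function $1/\Delta$ has degree $-m$. Thus $\alpha_j$ is a quasi-polynomial for $j>-m$, with period dividing $L$ and degree below $m$. It follows that $\alpha_j\alpha_{j+r}$ is a quasi-polynomial in the same range. Hence $f_r$ has denominator $(1-t^{2L})^{2m-1}$ and degree at most $r-2m$. A term of (\ref{closed}) then has degree at most
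\[
d+\max(|a|,|b|)-4m.
\]
In each monomial of $\nu_w$, the quantity $d+|a|$ is at most $w$ if $w>0$, and at most $2$ otherwise. The factor $1-x^2$ adds at most $2$. So in (\ref{numerator})
\[
d+|a|\leq2n+2+\sum_{w_i>0}(w_i-2),
\]
and the mirror inequality holds for $d+|b|$. This gives $\deg Z_\sigma\leq k_0$. The last assertion follows from (\ref{average}).
\end{proof}

The restriction on spins is needed. One Weyl tensor and three scalars have $k_0=0$ and $Z_1=t^4/(1-t^2)^2$, so the law $k/2-1$ fails at $k=0$.

As an example, take the Standard Model type $HHH^*H^*F_B$, where $F_B$ is the $(1,0)$ part of the hypercharge field strength. Here $\Gamma=S_2\times S_2$. The character $\chi_I$ equals $2$ on $1$ and on $(12)(34)$, and vanishes on the two transpositions. Write $u=t^2$. For the identity, the numerators of $f_0,\dots,f_3$ over $(1-u)^7$ are
\[
1+9u+9u^2+u^3,\qquad4t(1+3u+u^2),\qquad10u(1+u),\qquad20t^3.
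\]
For $(12)(34)$, the numerators over $(1-u^2)^3$ are $1+u^2$, $0$, $2u$, $0$. Equation (\ref{closed}) yields
\[
Z_1=\frac{u(3-u)}{(1-u)^5},\qquad Z_{(12)(34)}=-\frac{u}{(1-u)^2(1-u^2)}.
\]
For all $j\geq0$, therefore,
\begin{equation}
n_\mu(2j)=\frac{j(j+1)(j+2)(j+5)}{24}\mp\frac12\left\lfloor\frac{(j+1)^2}4\right\rfloor.\label{example}
\end{equation}
The upper sign applies if the two pairs of doublets are both symmetric (S) or both antisymmetric (A) in flavor. Table \ref{tab} shows the first values. With a single Higgs doublet only $\{S,S\}$ contributes.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
Mass dimension & 8 & 10 & 12 & 14 & 16\\\hline
$\{S,S\}$ or $\{A,A\}$ & 1 & 6 & 18 & 42 & 83\\
$\{S,A\}$ or $\{A,S\}$ & 2 & 8 & 22 & 48 & 92
\end{tabular}
\caption{\label{tab}The numbers $n_\mu$ for $HHH^*H^*F_B$, from equation (\ref{example}).}
\end{table}

The four symmetries in this example have the same leading growth. That is a general feature. Let $C_r=\binom{2r}r/(r+1)$ be the Catalan numbers.

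\begin{theorem}\label{growth}
For every type with $n\geq5$, every $\mu$, and allowed $k\to\infty$,
\[
n_\mu(k)=\frac{d_\mu\dim I}{|\Gamma|}\,\frac{C_{n-4}C_{n-3}}{(3n-11)!}\left(\frac k2\right)^{3n-11}+O(k^{3n-12}).
\]
In particular, every permutation symmetry occurs at every sufficiently large allowed $k$.
\end{theorem}

\begin{proof}
Start with distinguishable scalars. In this case the constant amounts to the classical degree of a symmetric determinantal variety \cite{HarrisTu}, but it is quickly derived. Weyl's formula reads
\[
Z_1=(1-t^2)^n\int_{[-\pi,\pi]^2}\frac{(\cos\theta_1-\cos\theta_2)^2}{|1-te^{i\theta_1}|^{2m}|1-te^{i\theta_2}|^{2m}}\frac{d^2\theta}{(2\pi)^2}.
\]
Substitute $\theta_i=(1-t)v_i$ and use $|1-te^{i\theta}|^2=(1-t)^2+4t\sin^2(\theta/2)$. By dominated convergence, as $t\to1$ the integral is asymptotic to $\frac12(b_0b_4-b_2^2)(1-t)^{6-4m}$, where $b_r=\int_{\mathbb R}v^r(1+v^2)^{-m}dv/2\pi$. These beta integrals are
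\[
b_0=2^{1-2m}\binom{2m-2}{m-1},\qquad b_2=\frac{b_0}{2m-3},\qquad b_4=\frac{3b_2}{2m-5}.
\]
Hence $Z_1\sim C_{n-4}C_{n-3}(1-t^2)^{10-3n}$. By theorem \ref{count}, $\dim R_k$ is a polynomial on even $k$, so this fixes its leading term.

The brackets $\langle ij\rangle=\det(\lambda_i,\lambda_j)$ and $[ij]=\det(\tilde\lambda_i,\tilde\lambda_j)$ have charges $\pm(e_i+e_j)$. These generate all integer vectors with even sum, so there are products of brackets with charges $w$ and $-w$. As $A$ is a domain, multiplication by them gives injections $R\to M\to R$ with constant degree shifts. Thus $\dim M_k$, which is eventually a polynomial on allowed $k$, has the same leading term as $\dim R_k$.

Finally take $\sigma\neq1$ and let $\tau_k=\operatorname{tr}(\sigma|M_k)$. If $\ell\in R_2$ is an eigenvector of $\sigma$ with eigenvalue $\beta$, then $\tau_{k+2}-\beta\tau_k$ is the trace of $\sigma$ on $M_{k+2}/\ell M_k$. This space has dimension $O(k^{3n-12})$. By fact 2 there are two different eigenvalues $\beta$, and subtracting the two estimates gives $\tau_k=O(k^{3n-12})$. So only the identity contributes to the leading term of (\ref{average}).
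\end{proof}

\section{\label{sec:free}Writing a tower with finitely many terms}

Ideally, one would store a whole tower as a finite list of terms $\mathcal O_a$, such that its general element has a \emph{unique} expression
\begin{equation}
\sum_aQ_a(\vartheta_1,\dots,\vartheta_{3n-10})\,\mathcal O_a .\label{Hironaka}
\end{equation}
The $\vartheta_i\in R^\Gamma$ are fixed homogeneous invariants and the $Q_a$ are arbitrary polynomials. Call the tower \emph{free} if such a (Hironaka) decomposition exists.

For $n\geq5$ each tower is a non-zero, torsion-free $R^\Gamma$-module of dimension $3n-10$, by theorem \ref{growth}. It is free exactly when it is Cohen--Macaulay (CM), meaning that its depth equals its dimension. In that case any homogeneous system of parameters $\vartheta$ will do. Otherwise there are relations among the $\mathcal O_a$, possibly relations among those, and so on. The length of this chain (the minimal resolution over $\C[\vartheta]$) is $3n-10$ minus the depth. For these facts, and the others from commutative algebra used below, see \cite{BH}.

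\begin{theorem}\label{free}
Consider a type with $n\geq5$ fields. Spin contents are understood up to overall conjugation.
\begin{enumerate}
\item[(a)] Every tower is free if all spins are at most $1/2$ and the spin content is none of
\begin{equation}
\psi^3\bar\psi\phi,\qquad\psi^2\bar\psi^2\phi,\qquad\psi^4\bar\psi^2,\qquad\psi^3\bar\psi^3.\label{four}
\end{equation}
\item[(b)] In all other cases some tower is not free. In fact no tower is free, unless the spin content is $F\phi^4$, $F\psi^4$ or $F^5$.
\item[(c)] Suppose that $\sum_i|w_i|\leq2n-8$ and that exactly $h$ fields have spin at least one. Then the longest chain of relations among the towers has length exactly $h$.
\end{enumerate}
\end{theorem}

For seven or more fields the rule is simple. A tower is free if and only if it contains no field of spin one or higher, whatever the gauge group and the permutation symmetry. The rest of this section proves (b), by looking at special momenta.

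\subsection*{A local test}

A tower is a module of covariants for the reductive group $\hat G=G\times(T\rtimes\Gamma)$:
\[
M^\mu=(A\otimes W)^{\hat G},\qquad W=\C_{-w}\otimes I\otimes\epsilon\otimes\mu,
\]
where $\C_{-w}$ has $T$-charges $-w$. The element $-1\in G\times T$ acts trivially on $A$ and on $W$, and we divide it out.

Take a smooth point of $\operatorname{Spec}A$ with closed orbit and stabilizer $\hat G_0$, and let $V$ be the normal space to the orbit. By Luna's slice theorem \cite{Luna}, the completion of $M^\mu$ at the image of this point is the completion of $(\C[V]\otimes W)^{\hat G_0}$ at the origin. If $M^\mu$ is CM, this module must be CM too.

Suppose that $\hat G_0=\C^*$, that $W$ has a single charge $\pm c$, and that $V$ has $q\geq2$ coordinates of charge $+1$, $q$ of charge $-1$, and otherwise neutral ones. Apart from the neutral variables, we then get copies of the Segre module
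\[
\bigoplus_jH^0\big(\mathbb P^{q-1}\times\mathbb P^{q-1},\mathcal O(j+|c|,j)\big),
\]
which has dimension $2q-1$. Its $q$-th local cohomology contains
\[
H^0\big(\mathbb P^{q-1},\mathcal O(|c|-q)\big)\otimes H^{q-1}\big(\mathbb P^{q-1},\mathcal O(-q)\big).
\]
Since $q<2q-1$, we conclude that
\begin{equation}
|c|\geq q\quad\Longrightarrow\quad M^\mu\text{ is not free.}\label{test}
\end{equation}

At the points used below $\lambda$ has rank two, so they are smooth. Their momenta span a non-degenerate subspace, so the momenta have a closed $G$-orbit. Both spinors are set to zero whenever $p_i=0$, and the spinors of a non-zero $p_i$ form a single $\C^*$-orbit. Hence the $\hat G$-orbits are closed as well.

\subsection*{One soft field}

Set $\lambda_n=\tilde\lambda_n=0$ and give the other fields generic $(n-1)$-point kinematics. Their Gram matrix has rank at least three, so no non-trivial element of $SO(4)$ fixes the momenta.

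A permutation occurring in the stabilizer must preserve the $s_{ij}$, and in particular it fixes the label $n$. If $n\geq6$, facts 1 and 2 for $n-1$ fields show that it is the identity. The stabilizer is then the last factor of $T$. It acts trivially on $P$ and on the Lie algebra of $\hat G$, so the only charged coordinates of $V$ are $\lambda_n$ and $\tilde\lambda_n$. Thus $q=2$ and $|c|=|w_n|$.

By (\ref{test}), if $n\geq6$ and some $|w_i|\geq2$, no tower is free. For $n=5$, the same argument without $\Gamma$ shows that $M$ is not CM. Since $M\otimes I\otimes\epsilon$ is a direct sum of towers, at least one of them is not free.

\subsection*{Two collinear beams}

Split the fields into a set $K$ with at least three elements and a complement with at least two. Choose
\[
\lambda_i=(1,0),\ \tilde\lambda_i=(x_i,0)\quad(i\in K),\qquad\lambda_j=(0,1),\ \tilde\lambda_j=(0,y_j)\quad(j\notin K),
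\]
with $x$ and $y$ generic subject to $\sum x_i=\sum y_j=0$. The non-zero invariants are $s_{ij}\propto x_iy_j$. They are all different: no two $x_i$ are proportional as linear forms, and no two $y_j$ are equal. So again no permutation survives in the stabilizer.

What remains is the rotation $\big(\operatorname{diag}(z,z^{-1}),\operatorname{diag}(z^{-1},z)\big)\in G$, compensated in $T$ by $z^{-1}$ on $K$ and by $z$ elsewhere. Measure charges in powers of $z^2$. Among the $4n$ spinor components, $n$ have charge $+1$ and $n$ have charge $-1$. Momentum conservation removes one of each, and the tangent space to the orbit removes two of each. Therefore
\[
q=n-3,\qquad c=\frac12\Big(\sum_{i\in K}w_i-\sum_{j\notin K}w_j\Big),
\]
and no tower is free if some split has $|c|\geq n-3$.

For each content in (\ref{four}), placing the $\psi$'s and the $\bar\psi$'s on opposite sides gives $|c|=n-3$. The scalar, if present, is placed so that the sides have sizes three and two.

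It remains to consider $n=5$ with some $|w_i|\geq2$. After conjugating and reordering, $w_1\geq\dots\geq w_5$ and $w_1\geq2$. If some tower is free, then $|c|\leq1$ for all splits. The choice $K=\{1,2,3\}$ gives
\[
w_1+(w_2-w_4)+(w_3-w_5)\leq2,
\]
so $w_1=2$ and $w_2=\dots=w_5$. The choice $K=\{3,4,5\}$ then gives $w_2\geq0$. This leaves $F\phi^4$, $F\psi^4$ and $F^5$, and proves (b). \qed

\section{\label{sec:positive}Showing that there are no other obstructions}

Eliminate $p_n$, and let $S=\C[p_1,\dots,p_m]$ be the ring of \emph{off-shell} momenta, with $m\geq4$. Its invariant ring $\Lambda=S^G$ has dimension $4n-10$. Define the \emph{level} of a Lorentz representation as the largest $j_L+j_R$ among its components. Levels add under tensor products.

Tensor together the $n$ resolutions of fact 3 and reduce modulo $P$. This preserves exactness, by fact 1. We obtain a resolution of $N$ by modules $U\otimes S$, with
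\begin{equation}
\text{length }n+h,\qquad\text{level of each }U\leq\tfrac12\sum_i|w_i|.\label{resolution}
\end{equation}
The problem is to pass from this resolution to the depth of $M=N^G$.

Let $X$ be a finitely generated $SO(4)$-equivariant $S$-module. Taking invariants is exact, so there are natural maps
\[
\Ext^j_S(X,S)^G\longrightarrow\Ext^j_\Lambda(X^G,\Lambda),
\]
compatible with long exact sequences. Call $X$ \emph{good} if they are all isomorphisms. By the five lemma, if two terms of a short exact sequence are good, so is the third. In particular, a module with a finite resolution by good modules is good.

I claim that
\begin{equation}
U\otimes S\text{ is good if the level of }U\text{ is at most }m-3.\label{good}
\end{equation}
Two published results are needed.

First, suppose that a connected reductive group acts on a vector space with determinant one, and that outside a set of codimension at least two the orbits are closed and the stabilizers trivial. Then the invariant ring is Gorenstein, and the modules of covariants of $U$ and $U^*$ are dual to each other \cite[\S4.1]{SVdB}. For $SO(4)$ acting on $m$ vectors, the conditions on orbits hold where the Gram matrix has rank at least three. The remaining configurations are orthogonal to some null vector, so they have dimension $3m+2$ and codimension $m-2\geq2$. This gives (\ref{good}) for $j=0$.

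Second, there is Van den Bergh's criterion \cite{VdB}, in the form given in \cite[\S4.4]{SVdB}. Consider a representation of a connected reductive group, with weights $\beta_i$, which has a closed orbit with finite stabilizer. Let $2\rho$ be the sum of the positive roots. If $U^*$ is irreducible with highest weight $\eta$, and
\[
\eta+2\rho\in\Big\{\sum_ia_i\beta_i:\ -1<a_i\leq0\Big\},
\]
then the module of covariants of $U$ is CM. In our case the weights are $\pm e_1,\pm e_2$, each $m$ times, so this set is the open square $(-m,m)^2$. Moreover $2\rho=(2,0)$ and $\eta=(j_L+j_R,j_L-j_R)$. The condition is therefore $j_L+j_R\leq m-3$. A maximal CM module over a Gorenstein ring has no higher $\Ext$ into that ring, which gives (\ref{good}) for $j>0$.

Since $\Lambda$ is Gorenstein, whenever $N$ is good we have
\begin{equation}
\operatorname{depth}M=4n-10-\max\{j:\ \Ext^j_S(N,S)^G\neq0\}\geq3n-10-h.\label{depth}
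\end{equation}

\subsection*{Proof of (c)}

If $\sum_i|w_i|\leq2n-8$, then $N$ is good by (\ref{resolution}) and (\ref{good}). We must show that $E=\Ext_S^{n+h}(N,S)$ has a non-zero invariant.

By right exactness, $E$ is the tensor product of the top $\Ext$ modules of the $N_{w_i}$, reduced modulo $P$. The factor of a field with $|w_i|\geq2$ has a non-zero fiber at $p_i=0$. Each other factor has a non-zero fiber at every null momentum. So take zero momenta for the $h$ fields of the first kind, and generic on-shell kinematics for the other $n-h\geq4$ fields. The fiber of $E$ at this point is non-zero.

The orbit of the point is closed and has trivial stabilizer in $SO(4)$. Restriction to it therefore maps $E^G$ onto the fiber, and $E^G\neq0$. Thus (\ref{depth}) is an equality. The depth of $M$ is the smallest depth of its towers, which proves (c). \qed

\subsection*{Proof of (a)}

With $f$ fermions of spin $1/2$ and otherwise scalars, (c) applies if $f\leq2n-8$. As $f$ is even and at most $n$, this fails only for $(n,f)=(5,4)$ and $(6,6)$. After removing (\ref{four}) we are left with
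\[
\psi^4\phi,\qquad\psi^6,\qquad\psi^5\bar\psi .
\]
These lie just outside the range of (\ref{good}). I will show that $N$ is good nonetheless, because the part of excessive level can be separated off and has no invariants.

In all three cases the first $m$ fields are $\psi$'s. Let $N'=N_1^{\otimes m}$. Resolving only the last field gives
\[
0\to U_1\otimes N'\to U_0\otimes N'\to N\to0 .
\]
The $U_i$ are trivial for $m=4$, and are the two spinors for $m=5$. In both cases their level is $m/2-2$. It suffices to show that $U_i\otimes N'$ is good.

Take the Eagon--Northcott resolution of the $2\times2$ minors $\langle ij\rangle$ of the matrix $(\lambda_1,\dots,\lambda_m)$ \cite[A2.6]{Eisenbud}. Adjoin the variables $\tilde\lambda_i$, and keep the part with charges $(1,\dots,1)$. The result is an exact sequence of $S$-modules
\begin{equation}
0\to X_m\to\dots\to X_2\to N'\to Y_m\to0,\label{EN}
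\end{equation}
where, with $K$ running over subsets of $\{1,\dots,m\}$,
\begin{align*}
X_r&=\bigoplus_{|K|=r}\left(\tfrac{r-2}2,0\right)\otimes\bigotimes_{i\in K}N_0\otimes\bigotimes_{i\notin K}N_1,\\
Y_a&=\bigoplus_{k\geq0}\operatorname{Sym}^{a+k}\C^2\otimes\operatorname{Sym}^k\C^{2m}.
\end{align*}
To identify the last term, solve $\langle ij\rangle=0$ by $\lambda_i=\kappa_i\xi$. A monomial with the required charges is then $\kappa_1\cdots\kappa_m$, times $k$ factors $\kappa_i\tilde\lambda_i$, times $m+k$ factors $\xi$. The left $SL(2)$ acts only on $\xi$.

By fact 3, $X_r$ has a free resolution of level at most
\[
\frac{r-2}2+\frac{m-r}2=\frac m2-1.
\]
Hence $U_i\otimes X_r$ has one of level at most $m-3$, and is good.

The module $Y_a$ is the $a$-th symmetric power of the cokernel of the generic $2\times2m$ matrix $(p_1,\dots,p_m)$. For $0\leq a\leq2m-2$, its generalized Eagon--Northcott resolution has length $2m-1$ and is dual to that of $Y_{2m-2-a}$ \cite[A2.6]{Eisenbud}. So the only non-zero $\Ext_S^j(Y_m,S)$ is $Y_{m-2}$.

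All left spins in $Y_m$ and $Y_{m-2}$ are at least $1$, whereas $U_i$ has left spin at most $1/2$. Consequently neither $U_i\otimes Y_m$ nor any of its $\Ext$ modules has invariants, and $U_i\otimes Y_m$ is trivially good. By (\ref{EN}), $U_i\otimes N'$ is good, and so is $N$. Now (\ref{depth}) with $h=0$ shows that $M$ is CM. Every tower is a direct summand of a sum of copies of $M$, so it is CM too. \qed

\section{Other permutation symmetries in the five-field cases}

Theorem \ref{free} decides, for every type with $n\geq5$, whether all of its towers are free. It also decides each individual tower, except for the spin contents $F\phi^4$, $F\psi^4$ and $F^5$. I do not classify the individual towers of these three here. The example of section \ref{sec:count} shows that the answer can then really depend on $\mu$.

For $F\phi^4$ the module $N$ is good and $M$ has depth $4$. By local duality, the only obstruction to freeness is $\Ext^6_S(N,S)^G$. From (\ref{single}), the top $\Ext$ of $N_2$ is $\C[p]/(p)=\C$, while that of $N_0$ is $N_0$. The obstruction is therefore the ring $\C[s_{12},s_{13}]$ of the four scalars alone, up to a one-dimensional representation of $S_4$. The even permutation $(12)(34)$ acts trivially on it.

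For $HHH^*H^*F_B$ we have $I=\{S,S\}\oplus\{A,A\}$, which consists of the two representations of $\Gamma$ on which $(12)(34)$ is trivial. The obstruction thus survives for $\mu=\{S,S\}$ and $\{A,A\}$, and disappears for the mixed symmetries. The towers in the second row of table \ref{tab} can be written in the form (\ref{Hironaka}). Those in the first row, including the one of the Standard Model, cannot.

\end{document}
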